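\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idc}{\mathfrak{c}}
\newcommand{\idd}{\mathfrak{d}}
\newcommand{\idf}{\mathfrak{f}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\idn}{\mathfrak{n}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\idq}{\mathfrak{q}}
\newcommand{\idr}{\mathfrak{r}}
\newcommand{\idP}{\mathfrak{P}}
\newcommand{\idD}{\mathfrak{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
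\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp growth condition in the\\ arithmetic analogue of Christol's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uramoto's arithmetic analogue of \emph{Christol's theorem} says that a Witt vector over a number field $K$, with algebraic integers as coefficients, is automatic exactly when it is integral, that is, when it has finitely many different coefficients. We replace this finiteness by a sharp growth condition. If the coefficients at the ideals of norm at most $X$, together with their conjugates, form a set of diameter at most $cX^{1/[K:\Q]}$ for some $c<1$ and all large $X$, then the vector is automatic. For every $K$ this fails with $c=1$. The main step, which uses a sum-product estimate for matrices, is to show that such a vector has its coefficients in an abelian extension of $K$.
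\end{abstract}

\section{Introduction}
\label{s1}
This paper determines how far the hypothesis of the following theorem of Uramoto \cite{U2} can be weakened. Let $K$ be a number field of degree $d$, let $I_K$ be the monoid of non-zero ideals of $O_K$, and let $W_{O_K}(O_{\bar K})\subseteq O_{\bar K}^{I_K}$ be Borger's ring of Witt vectors \cite{Borger}. (The terminology is recalled in \S\ref{s2s1}.)

\begin{thm}[Uramoto]
\label{uramoto}
The automatic elements of $W_{O_K}(O_{\bar K})$ are exactly those that are integral over $O_K$.
\end{thm}

\noindent
This is a counterpart over number fields of Christol's characterization of algebraic power series over finite fields \cite{Christol}. Using the work of Borger and de Smit \cite{BdS}, Uramoto deduced that integral vectors are periodic. In the sequel \cite{U3} he repaired a step of the proof, computed the state complexity of these vectors, and described them when $K$ is rational or imaginary quadratic.

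A vector $\xi=(\xi_\ida)$ is integral precisely when its coefficients take finitely many values. So Theorem \ref{uramoto} says that a Witt vector which does not grow at all is automatic. For $K=\Q$ and coefficients in $\Z$, Witt vectors are the Dold sequences of fixed point theory, and Babenko and Bogaty\u{\i} had shown that the bounded ones are periodic \cite{BB} (see \cite[\S 2]{BGW}). It is natural to ask how much growth can be allowed, as Adamczewski, Bell and Smertnig did for Mahler functions \cite{ABS}. We answer this question for every $K$, with no restriction on the field generated by the coefficients.

For an algebraic number $\alpha$, let $\|\alpha\|$ be the largest absolute value of its complex conjugates. For $\ida\in I_K$ of absolute norm $N\ida$, put $\|\ida\|:=(N\ida)^{1/d}$. We measure the growth of $\xi$ by
\begin{align}
\diam_\xi(X)&:=\max\bigl\{\|\xi_\ida-g\xi_\idb\| \bigm| N\ida\le X,\ N\idb\le X,\ g\in\Gal(\bar K/K)\bigr\},\\
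\delta(\xi)&:=\limsup_{X\to\infty}X^{-1/d}\diam_\xi(X).
\end{align}
For $K=\Q$, the first quantity is the diameter of the set of all conjugates of the $\xi_n$ with $n\le X$.

\begin{thm}[sharp arithmetic analogue of Christol's theorem]
\label{main}
(I) A Witt vector $\xi\in W_{O_K}(O_{\bar K})$ is automatic if and only if $\delta(\xi)<1$. (II) For every $K$ there are uncountably many non-automatic $\xi\in W_{O_K}(O_K)$ such that $\diam_\xi(X)\le X^{1/d}$ for all $X\ge1$.
\end{thm}

\noindent
Thus both the exponent $1/d$ and the constant $1$ are best possible. Theorem \ref{uramoto} is a consequence, because $\diam_\xi$ is bounded when $\xi$ is integral.

When the coefficients lie in the maximal abelian extension $K^{ab}$, we prove (I) by turning congruences into equalities, with the help of Lubin--Tate theory at the ramified primes (\S\ref{s3}). The core of the proof is to show that the coefficients must lie in $K^{ab}$. To see the difficulty, let $K=\Q$, so that $\xi_p\equiv\xi_1^p \bmod p$. If $\xi_1\notin\Q^{ab}$, one expects that this residue class often has no representative much smaller than $p$. That is a question on the distribution of roots of polynomial congruences to prime moduli, where equidistribution was proved for quadratic polynomials in \cite{DFI,Toth} and is open in general (cf.\ \cite[\S 6]{MS}).

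We avoid this question by using the fact that the Frobenius maps at different primes do not commute. For suitably chosen primes, an alternating sum of coefficients at their products is congruent to an iterated commutator of Frobenius matrices. An estimate for exponential sums over products of matrices (\S\ref{s4}) then shows that the normalized coefficients are equidistributed along a subtorus, which is impossible if $\delta(\xi)<1$ (\S\ref{s5}). In the last section (\S\ref{s6}) we give two corollaries, and show that the analogue of (I) for $p$-typical Witt vectors is false for every positive constant.

\section{Preliminaries}
\label{s2}
This section fixes the notation and collects the standard facts that we use.

\subsection{Witt vectors}
\label{s2s1}
Let $R$ be a Dedekind domain with finite residue fields, $I$ its monoid of non-zero ideals, and $A$ a flat $R$-algebra. For $\ida\in I$, the shift $\psi_\ida$ of $A^I$ is given by $(\psi_\ida\xi)_\idb:=\xi_{\ida\idb}$.

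\begin{defn}[Witt vectors; {\cite[\S1]{Borger}, \cite[\S2]{U2}}]
$W_R(A)$ is the largest $R$-subalgebra $B\subseteq A^I$ that is stable under the shifts and satisfies $\psi_\idp\xi-\xi^{N\idp}\in\idp B$ for all $\xi\in B$ and all primes $\idp$.
\end{defn}

\noindent
By maximality, homomorphisms of flat $R$-algebras send Witt vectors to Witt vectors. For the same reason, if $\xi\in W_{O_K}(O_{\bar K})$ and $\iota:\bar K\to\bar K_\idp$ is a $K$-embedding, then $(\iota\xi_{\idp^k\idb})_{k\ge0}$ is a Witt vector over $O_{K_\idp}$ for every $\idb$.

\begin{defn}[automatic and periodic vectors]
A vector $\xi\in W_{O_K}(O_{\bar K})$ is \emph{automatic} if some deterministic finite automaton, whose letters are the primes of $K$, outputs $\xi_{\idp_1\cdots\idp_r}$ on every input $(\idp_1,\dots,\idp_r)$. It is \emph{periodic} if there is $\idf\in I_K$ such that $\xi_\ida=\xi_\idb$ whenever $\ida\idb^{-1}$ has a totally positive generator in $1+\idf\idb^{-1}$.
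\end{defn}

\begin{lem}[first non-zero coefficient]
\label{first}
If $\eta\in W_R(A)$ vanishes at all proper divisors of $\ida$, then $\eta_\ida\in\ida A$.
\end{lem}
\begin{proof}
We use induction on the number of prime factors of $\ida$. Let $\ida=\idp\ida'$ and $c\in\idp^{-1}$. The Witt vector $c(\psi_\idp\eta-\eta^{N\idp})$ vanishes at the proper divisors of $\ida'$ and has coefficient $c\eta_\ida$ at $\ida'$. Hence $\idp^{-1}\eta_\ida\subseteq\ida'A$.
\end{proof}

\begin{lem}[Dwork's lemma]
\label{dwork}
Suppose that for each $\idp$ there is an $R$-algebra endomorphism $\varphi_\idp$ of $A$ with $\varphi_\idp x\equiv x^{N\idp}\bmod\idp A$. Then every $\xi\in A^I$ such that $\xi_{\idp\ida}\equiv\varphi_\idp\xi_\ida\bmod\idp^{1+v_\idp(\ida)}A$ for all $\idp,\ida$ is a Witt vector.
\end{lem}
\begin{proof}
These $\xi$ form a shift-stable subalgebra. For $c\in\idp^{-1}$, the vector $c(\psi_\idp\xi-\xi^{N\idp})$ lies in $A^I$ and satisfies the same congruences. At a prime other than $\idp$ this holds because $c$ is integral there. At $\idp$ it holds because $x\equiv y\bmod\idp^e$ with $e\geq 1$ implies $x^{N\idp}\equiv y^{N\idp}\bmod\idp^{e+1}$.
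\end{proof}

\subsection{Sum sets and random variables}
\label{s2s2}
Let $X,Y,Z$ be non-empty finite subsets of an abelian group, and let $mX$ denote the $m$-fold sum set. We use the following facts \cite[Chapters 2 and 6]{TV}.
\begin{itemize}
\item[(S1)] (Ruzsa) $|X-Z|\,|Y|\le|X-Y|\,|Y-Z|$.
\item[(S2)] (Ruzsa) $X$ is covered by at most $|X-Y|/|Y|$ translates of $Y-Y$.
\item[(S3)] (Pl\"unnecke--Ruzsa) If $|X-X|\le M|X|$, then $|mX-m'X|\le M^{m+m'}|X|$.
\item[(S4)] (Balog--Szemer\'edi--Gowers) If $|X|=|Y|$ and $\|1_X*1_Y\|_2^2\ge|X|^3/M$ with $M\ge2$, then there are $X'\subseteq X$ and $Y'\subseteq Y$ of size at least $M^{-C}|X|$ with $|X'-Y'|\le M^C|X|$. Here $C$ is an absolute constant.
\end{itemize}
The norm $\|\cdot\|_2$ and convolutions are taken with respect to counting measure.

Let $x_1,\dots,x_s$ be independent random variables with finite ranges, and let $x_j^0,x_j^1$ be independent copies of $x_j$. Applying the Cauchy--Schwarz inequality $s$ times gives the \emph{box inequality}
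\begin{equation}
\label{box}
|\E f(x_1,\dots,x_s)|^{2^s}\le\E\prod_{\epsilon\in\{0,1\}^s}\mathcal{C}^{\epsilon_1+\dots+\epsilon_s}f(x_1^{\epsilon_1},\dots,x_s^{\epsilon_s}),
\end{equation}
where $\mathcal C$ is complex conjugation. For a random vector $x$, let $x^{(k)}$ be the sum of $k$ copies of $x$ and $k$ copies of $-x$, all independent. If $\Psi$ is a multilinear form over $\F_q$ and $e$ is an additive character of $\F_q$, then H\"older's inequality, applied to each variable in turn, gives
\begin{equation}
\label{holder}
\bigl|\E\, e(\Psi(x_1,\dots,x_s))\bigr|^{(2k)^s}\le\E\, e\bigl(\Psi(x_1^{(k)},\dots,x_s^{(k)})\bigr).
\end{equation}

\begin{defn}[spread]
A random element of an $\F_q$-vector space $V$, or its law, is \emph{$\theta$-spread in $V$} if every proper affine subspace of $V$ has probability at most $\theta$.
\end{defn}

\noindent
Adding an independent random element of $V$ preserves this property. If $x_1,\dots,x_j$ are independent and $\theta$-spread, then by induction on $j$ a non-zero multilinear form in them takes any given value with probability at most $j\theta$. So their image under any multilinear map is $j\theta$-spread in the linear span of the range of that map.

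\section{The abelian case}
\label{s3}
In this section and in \S\ref{s5s1}--\S\ref{s5s3} we fix $\xi\in W_{O_K}(O_{\bar K})$ with $\delta(\xi)<1$, and $X_0\ge2$ such that $\diam_\xi(X)<X^{1/d}$ for $X\ge X_0$. Taking norms shows that a non-zero element $\alpha$ of $\ida O_{\bar K}$ has $\|\alpha\|\ge\|\ida\|$. Hence, for $g\in\Gal(\bar K/K)$,
\begin{equation}
\label{rigid}
\xi_\ida\equiv g\xi_\idb\bmod\ida\quad\text{and}\quad N\ida\ge\max(X_0,N\idb)\quad\Longrightarrow\quad\xi_\ida=g\xi_\idb.
\end{equation}

\begin{lem}
\label{field}
The coefficients of $\xi$ generate a finite extension of $K$.
\end{lem}
\begin{proof}
Let $g\in\Gal(\bar K/K)$ fix the $\xi_\ida$ with $N\ida<X_0$. If $\xi-g\xi$ vanishes at the proper divisors of an ideal $\ida$, then it vanishes at $\ida$, by Lemma \ref{first} and \eqref{rigid}. So $g\xi=\xi$.
\end{proof}

To keep the constant $1$, we need congruences modulo the full power of $\idp$ even when $\idp$ ramifies in this extension. Let $\pi$ be a uniformizer of $K_\idp$, and let $F_0$ be the maximal unramified extension of $K_\idp$, with Frobenius $\varphi$. Choose $\omega_i\in\bar K_\idp$ for $i\in\Z$ such that $\omega_i=0$ for $i\le0$, $\omega_1\ne0$, and $\pi\omega_i+\omega_i^{N\idp}=\omega_{i-1}$. Put $F_i:=F_0(\omega_i)$. By Lubin--Tate theory \cite{LT}, we have $O_{F_i}=O_{F_0}[\omega_i]$ and $K_\idp^{ab}=\bigcup_iF_i$.

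\begin{lem}
\label{local}
Let $(x_i)_{i\ge0}\in W_{O_{K_\idp}}(O_{\bar K_\idp})$ and $r,k\ge0$. If $x_i\in F_{r-i}$ for all $i<k$, then $x_k\equiv y\bmod\pi^k$ for some $y\in O_{F_{r-k}}$. If moreover $k>r$, one can take $y=\varphi x_{k-1}$.
\end{lem}
\begin{proof}
Extend $\varphi$ to $O_{F_0}[T]$ by $\varphi T:=\pi T+T^{N\idp}$. For $P\in O_{F_0}[T]$ and $i\ge0$, define a sequence by $e_j:=0$ for $j<i$ and
\[
e_j:=\pi^i(\varphi^jP)(\omega_r)=\pi^iP^{\varphi^j}(\omega_{r-j})\qquad(j\ge i),
\]
where $P^{\varphi^j}$ is obtained by applying $\varphi^j$ to the coefficients. This is a Witt vector, by Lemma \ref{dwork} for $O_{F_0}[T]$ and evaluation at $\omega_r$. We have $e_j\in F_{r-j}$ for all $j$, and $e_j=\varphi e_{j-1}$ for $j>\max(r,i)$. By the choice of $P$, the term $e_i$ can be any element of $\pi^iO_{F_{r-i}}$.

By Lemma \ref{first}, we can therefore subtract such sequences from $(x_j)$, for $i=0,\dots,k-1$ in turn, so that the first $k$ terms become zero. The next term is then divisible by $\pi^k$. Take $y$ to be the sum of the terms of index $k$ of the subtracted sequences.
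\end{proof}

\begin{prop}[orbit finiteness, the abelian case]
\label{abelian}
If all coefficients of $\xi$ lie in $K^{ab}$, then the orbit $\{\psi_\ida\xi\mid\ida\in I_K\}$ is finite.
\end{prop}
\begin{proof}
Let $L$ be the field generated by the coefficients over $K$, and $G:=\Gal(L/K)$. Fix a prime $\idp$ and a $K$-embedding $\iota:\bar K\to\bar K_\idp$. Let $G^i\subseteq G$ be the image of $\Gal(\bar K_\idp/F_i)$, and let $\sigma_\idp\in G$ be the image of a fixed extension of $\varphi$. Since $G$ is abelian, these do not depend on $\iota$. Let $c\ge0$ be least with $G^c=1$, and put
\[
r=r_\idp:=c+\max\{v_\idp(\ida)\mid N\ida<X_0\}.
\]
We show by induction on $k$ that, for all $\idb$ prime to $\idp$, the coefficient $\xi_{\idp^k\idb}$ is fixed by $G^{r-k}$, and equals $\sigma_\idp\xi_{\idp^{k-1}\idb}$ if $k>r$.

Let $\eta$ be the Witt vector $\psi_\idp^k\xi-g\psi_\idp^k\xi$ with $g\in G^{r-k}$ or, when $k>r$, the Witt vector $\psi_\idp^k\xi-\sigma_\idp\psi_\idp^{k-1}\xi$. By the induction hypothesis and Lemma \ref{local}, applied for every $\iota$, we have $\eta_\idb\in\idp^kO_L$ for all $\idb$ prime to $\idp$. Suppose that $\eta_\idb\ne0$ for such a $\idb$, and take $\idb$ minimal under divisibility. Lemma \ref{first} then gives $\eta_\idb\in\idp^k\idb O_L$, so $N(\idp^k\idb)<X_0$ by \eqref{rigid}. This forces $r-k\ge c$. Hence $k\le r$ and $G^{r-k}=1$, so that $\eta=0$. This contradiction completes the induction.

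We obtain $\psi_\idp^{r_\idp+1}\xi=\sigma_\idp\psi_\idp^{r_\idp}\xi$ for every $\idp$, and $r_\idp=0$ for almost all $\idp$. So the orbit is contained in the finite set of all $g\psi_\idd\xi$ with $g\in G$ and $\idd\mid\prod_\idp\idp^{r_\idp}$.
\end{proof}

\section{Exponential sums over products of matrices}
\label{s4}
This section is independent of Witt vectors. Throughout, $q$ is a large prime and $E$ is an $\F_q$-vector space of dimension at most $n$. We prove the following estimate.

\begin{prop}
\label{expsum}
Given $n$ and $\kappa>0$, there is an integer $t\geq 1$ with the following property. Let $\cM\subseteq\End(E)$ be a linear subspace containing an invertible element, and let $B_1,\dots,B_t$ be independent and $q^{-\kappa}$-spread in $\cM$. Let $a\in E$ and $\lambda\in E^*$ be such that the form $(b_1,\dots,b_t)\mapsto\lambda(b_t\cdots b_1a)$ on $\cM^t$ is non-zero. Then, for every non-trivial additive character $e$ of $\F_q$,
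\[
\E\,e\bigl(\lambda(B_t\cdots B_1a)\bigr)=o(1)\qquad(q\to\infty),
\]
at a rate that depends only on $n$ and $\kappa$.
\end{prop}

For $n=1$ this goes back to Bourgain, Glibichuk and Konyagin \cite{BGK} (see also \cite{Bourgain}), and He and de Saxc\'e \cite{HdS} proved a related estimate in real simple algebras. We follow their strategy of flattening a measure by convolution. The decomposition of the measure below is that of Bourgain and Gamburd \cite{BG}. The idea that the operators which almost preserve a set form a ring comes from \cite{BKT,Tao}.

\begin{lem}[flattening]
\label{flat}
Given $n$ and $\kappa>0$, there is $\varepsilon>0$ such that the following holds for large $q$. Let $\mu$ be a probability measure on a subspace $E'\subseteq E$ that is $q^{-\kappa}$-spread in $E'$ and has $\|\mu\|_2^2\ge q^{\kappa/2}/|E'|$. Let $B,B'$ be independent random elements of $\GL(E)$ with the same law, such that
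\begin{equation}
\label{det}
\Pr[\det(B-c)=0]\le q^{-\kappa}\qquad\text{for all }c\in\End(E).
\end{equation}
Then the image measures satisfy $\E\|B\mu*B'\mu\|_2^2\le q^{-\varepsilon}\|\mu\|_2^2$.
\end{lem}
\begin{proof}
Suppose that the conclusion fails. Write $x\lesssim y$ for $x\le q^{C\varepsilon}y$, where $C$ depends only on $n$ and $\kappa$, and write $x\approx y$ for $x\lesssim y\lesssim x$. We reach a contradiction when $\varepsilon$ is small.

\emph{Step 1: a set that is almost preserved by many operators.}
Put $u:=\|\mu\|_2^2$ and $A:=\{x\mid q^{-2\varepsilon}u\le\mu(x)\le q^\varepsilon u\}$. The part of $\mu$ above this range has mass at most $q^{-\varepsilon}$, and the part below it has $2$-norm at most $q^{-\varepsilon}u^{1/2}$. By Young's inequality,
\[
\|B\mu*B'\mu\|_2\le q^{2\varepsilon}u^2\|1_{BA}*1_{B'A}\|_2+4q^{-\varepsilon}u^{1/2}.
\]
The square of the left side is at most $u$ and has mean greater than $q^{-\varepsilon}u$. So $\|1_{BA}*1_{B'A}\|_2^2\gtrsim u^{-3}$ with probability $\gtrsim1$. This quantity is at most $|A|^3$, and $|A|\lesssim1/u$, so $|A|\approx1/u$.

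For sets of size $\approx|A|$, write $X\sim Y$ if $|X-Y|\lesssim|A|$. This relation is symmetric, passes to subsets of size $\approx|A|$, and is transitive by (S1). By (S4), there are a value $B_0$ of $B'$ and a set $\cB$ of values of $B$, of probability $\gtrsim1$, such that for each $B\in\cB$ there are $A_B,A'_B\subseteq A$ with $BA_B\sim B_0A_B'$. In particular $A_B\sim A_B$ and $A_B'\sim A_B'$.

Apply the Cauchy--Schwarz inequality to the sets $A_B\times A_B'\subseteq A^2$. It gives $B_1\in\cB$ and a subset $\cB_1\subseteq\cB$ of probability $\gtrsim1$ such that $A_B\cap A_{B_1}$ and $A'_B\cap A'_{B_1}$ have size $\approx|A|$ for all $B\in\cB_1$. Put $H:=A_{B_1}$. For $B\in\cB_1$, passing through these intersections gives
\[
BH\sim BA_B\sim B_0A_B'\sim B_0A_{B_1}'\sim B_1H.
\]
Thus $gH\sim H$ for all $g\in B_1^{-1}\cB_1$.

\emph{Step 2: all scalars almost preserve it.}
Put $H_0:=H-H$. For $g\in\End(E)$, let $c(g)$ be the least number of translates of $H_0$ that cover $gH_0$. By (S2) and (S3), there is $M\lesssim1$ such that $2H_0$ is covered by $M$ translates of $H_0$, and $c(g)\le M$ on $B_1^{-1}\cB_1$. Both $c(g\pm g')$ and $c(gg')$ are at most $Mc(g)c(g')$. If $g$ is invertible, then $|g^{-1}H_0-H_0|=|H_0-gH_0|\le Mc(g)|H_0|$, so $c(g^{-1})\le M^2c(g)$ by (S2). Therefore sums, differences, products and inverses of elements of
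\[
\cS_i:=\{g\in\End(E)\mid c(g)\le M^{3^i}\}
\]
lie in $\cS_{i+1}$.

Let $\Sigma$ be a maximal subset of $B_1^{-1}\cB_1\subseteq\cS_0$ in which distinct elements have invertible difference. By maximality and \eqref{det}, we have $|\Sigma|q^{-\kappa}\gtrsim1$, so $|\Sigma|>q^{\kappa/2}$. Since $1\le|\cS_i|\le q^{n^2}$, there is $i$ with $1\le i\le1+10n^2/\kappa$ and $|\cS_{i+5}|\le q^{\kappa/2}|\cS_i|$.

Let $x\in\cS_{i+3}$. The sets $gx+\cS_i$ with $g\in\Sigma$ lie in $\cS_{i+5}$, so two of them meet. Then $(g-g')x\in\cS_{i+1}$ for distinct $g,g'\in\Sigma$. As $(g-g')^{-1}\in\cS_2$, we get $x\in\cS_{i+2}$. Hence $\cS_{i+2}=\cS_{i+3}$, and this set is closed under addition. It contains the identity and $q$ is prime, so $c(\alpha)\lesssim1$ for every scalar $\alpha\in\F_q$.

\emph{Step 3: the set almost fills $E'$.}
For each $\alpha\in\F_q$, the dilate of $H$ by $\alpha$ is covered by $\lesssim1$ translates of $H_0$. So $\alpha(h-h')\in2H_0$ for a proportion $\gtrsim1$ of the pairs $(h,h')\in H^2$. Averaging over $\alpha$, we see that for a proportion $\gtrsim1$ of the pairs this holds for $\gtrsim q$ values of $\alpha$.

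The uniform measure on $H$ is $\lesssim\mu$ pointwise. So the proportion of pairs whose difference lies in a given proper subspace of $E'$ is $\lesssim q^{-\kappa}$. Hence $E'$ has a basis $v_1,\dots,v_m$ such that each line $\F_qv_j$ contains $\gtrsim q$ points of $2H_0$. By (S3),
\[
|E'|=q^m\lesssim|2mH_0|\lesssim|H|\lesssim1/u,
\]
which contradicts $u\ge q^{\kappa/2}/|E'|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expsum}]
We first arrange that \eqref{det} holds, by decoupling as in \cite{CTV}. Let $m:=\dim E$. The determinant is a non-zero form of degree $m<q$ on $\cM$, so its polarization is a non-zero multilinear form. Let $x_1,\dots,x_m$ be independent and $q^{-\kappa}$-spread in $\cM$. If $\det(x_1^{\epsilon_1}+\dots+x_m^{\epsilon_m}-c)=0$ for all $\epsilon\in\{0,1\}^m$, then the polarization vanishes at $(x_i^0-x_i^1)_i$. So \eqref{box} gives
\[
\Pr[\det(x_1+\dots+x_m-c)=0]^{2^m}\le mq^{-\kappa}.
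\]
By \eqref{holder} we may replace each $B_j$ by $B_j^{(m)}$, to which this bound applies. We may then condition on $B_j$ being invertible, since this changes the mean by $o(1)$. After replacing $\kappa$ by $2^{-n-2}\kappa$, we may thus assume that each $B_j$ is invertible, is $q^{-2\kappa}$-spread in $\cM$, and satisfies \eqref{det}. Take $\varepsilon$ from Lemma \ref{flat} and $t>1+n/\varepsilon$.

Let $E_j$ be the span of all $b_j\cdots b_1a$ with $b_i\in\cM$. Let $\nu_j$ be the law of $a_j:=B_j\cdots B_1a$, and $\mu_j$ the law of $a_j^{(2^j)}$. Then $\mu_j$ is $q^{-\kappa}$-spread in $E_j$. For a linear form $\ell$, put $\hat\nu_j(\ell):=\E\,e(\ell(a_j))$, so that $\hat\mu_j=|\hat\nu_j|^{2^{j+1}}$. By Jensen's inequality,
\[
\hat\mu_{j+1}(\ell)=|\E\,\hat\nu_j(\ell B_{j+1})|^{2^{j+2}}\le\E\,\hat\mu_j(\ell B_{j+1})^2.
\]
Squaring and summing over $\ell\in E^*$ gives $\|\mu_{j+1}\|_2^2\le\E\|B\mu_j*B'\mu_j\|_2^2$, where $B,B'$ are independent copies of $B_{j+1}$. Since $q^{-n}\le\|\mu_j\|_2^2\le1$, Lemma \ref{flat} cannot apply for all $1\le j<t$. So for some such $j$,
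\[
\sum_{\ell\in E_j^*}|\hat\nu_j(\ell)|^{2^{j+2}}=|E_j|\,\|\mu_j\|_2^2<q^{\kappa/2}.
\]
The random form $\ell:=\lambda B_t\cdots B_{j+1}|_{E_j}$ is a non-zero multilinear function of $B_{j+1},\dots,B_t$, so it takes each value with probability at most $q^{-\kappa}$. The mean to be estimated is $\E\,\hat\nu_j(\ell)$, and
\[
|\E\,\hat\nu_j(\ell)|^{2^{j+2}}\le\E\,|\hat\nu_j(\ell)|^{2^{j+2}}\le q^{-\kappa/2}.\qedhere
\]
\end{proof}

\section{The general case}
\label{s5}
We return to the vector $\xi$ with $\delta(\xi)<1$. In view of Proposition \ref{abelian}, it remains to prove the following.

\begin{prop}
\label{nonabelian}
All coefficients of $\xi$ lie in $K^{ab}$.
\end{prop}

Suppose not, and let $\idm$ be minimal under divisibility with $v:=\xi_\idm\notin K^{ab}$. By Lemma \ref{field}, there is a finite Galois extension $L/K$ containing all the coefficients and the Hilbert class field of $K$. Let $G$ be its Galois group. Some commutator moves $v$, so we can fix $\sigma,\tau\in G$ with
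\begin{equation}
\label{noncomm}
\sigma\tau v\ne\tau\sigma v.
\end{equation}
We shall often use the bound $\|\xi_\ida\|=O(\|\ida\|)$.

\subsection{Frobenius matrices}
\label{s5s1}
Identify $L\otimes_KL$ with $L^G$ by $x\otimes y\mapsto(g(x)y)_{g\in G}$. For $\gamma\in G$, let $\Theta_\gamma\in\End_K(L)\otimes_KL$ be the permutation $(y_g)\mapsto(y_{\gamma g})$ of the coordinates. The action of $h\in G$ on the second tensor factor sends $\Theta_\gamma$ to $\Theta_{h\gamma h^{-1}}$. So the $L$-span of these conjugates is $U_\gamma\otimes_KL$ for a $K$-subspace $U_\gamma\subseteq\End_K(L)$, and
\begin{equation}
\label{generic}
\ell(\Theta_\gamma)\ne0\quad\text{for every non-zero $K$-linear form $\ell$ on $U_\gamma$}.
\end{equation}
We fix a basis of $U_\gamma$ consisting of maps that preserve $O_L$. Sizes, integrality and congruences in $U_\gamma$ refer to the coordinates in this basis. Congruences modulo an ideal are taken after localizing at its prime factors.

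For $\gamma\in\{\sigma,\tau\}$, let $\cP_\gamma$ be the set of primes $\idp$ of $K$ that have prime norm, are unramified in $L$, and lie below a prime $\idP$ of $L$ with Frobenius $\gamma$. By Chebotarev's theorem, $\gg P/\log P$ of them have norm in $[P,2P]$ when $P$ is large. They all lie in one ideal class; let $\idc_\gamma\in I_K$ be an ideal in this class prime to $\idm$. We remove from $\cP_\gamma$ the primes of norm less than $X_0$, those dividing $\idm\idc_\sigma\idc_\tau$ or the different $\idD$ of $K$, and those above which $\Theta_\gamma$ is not integral.

Let $\idp\in\cP_\gamma$. After extension of scalars to $O_L/\idP$, the linear map $x\mapsto x^{N\idp}$ of $O_L/\idp O_L$ becomes $\Theta_\gamma$, because $g(x^{N\idp})\equiv\gamma g(x)\bmod\idP$. (This description of the Frobenius map underlies Rosen's finite algebraic numbers \cite{Rosen}.) The coordinates of $\Theta_\gamma$ are fixed by $\gamma$, so they are congruent modulo $\idP$ to elements of $O_K$. By Minkowski's theorem, these can be chosen of size $O(\|\idp\|)$. We obtain an integral element $A_\idp\in U_\gamma$ of size $O(\|\idp\|)$ with
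\begin{equation}
\label{frob}
A_\idp\equiv\Theta_\gamma\bmod\idP,\qquad\psi_\idp\xi\equiv A_\idp\xi\bmod\idp.
\end{equation}
Here $\End_K(L)$ acts on $L^{I_K}$ coefficientwise, so it commutes with the shifts, and congruences between vectors are coefficientwise.

By the unit theorem, $\idc_\gamma\idp^{-1}$ has a generator $\rho_\idp$ all of whose conjugates have absolute value $\asymp\|\idp\|^{-1}$. (For $K=\Q$ one can take $\rho_p=1/p$.) Put
\begin{equation}
w_\idp:=\rho_\idp A_\idp,\qquad\partial_\idp:=\rho_\idp(\psi_\idp-A_\idp).
\end{equation}
Then $w_\idp$ is bounded and integral away from $\idp$, and $(\partial_\idp\xi)_\ida$ is an element of $O_L$ of size $O(\|\ida\|)$.

For $a,z\in\End_K(L)$ write $C(z)a:=az-za$. Let $E$ be the sum of the images of the operators $C(z)$ with $z\in U_\sigma$, and put $b:=4|G|$.

\begin{lem}[commutators]
\label{comm}
(i) The span of the products $C(z_1)\cdots C(z_b)|_E$ with $z_j\in U_\sigma$ contains an invertible endomorphism of $E$. (ii) For infinitely many $s$, the $K$-span $Y_s\subseteq L$ of the elements $\bigl(C(z_1)\cdots C(z_s)a\bigr)v$ with $z_j\in U_\sigma$ and $a\in U_\tau$ is non-zero.
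\end{lem}
\begin{proof}
Both claims can be checked after extending scalars to $\C$ through an embedding of $L$. The $\Theta_\gamma$ are then permutation matrices. So $C(\Theta_\gamma)$ is a normal operator for the Hilbert--Schmidt inner product, and its eigenvalues are differences $\zeta-\zeta'$ of $|G|$-th roots of unity.

Since $(\zeta-\zeta')^2=-\zeta\zeta'|\zeta-\zeta'|^2$, the power $C(\Theta_\gamma)^b$ is positive semidefinite and has the same image as $C(\Theta_\gamma)$. The sum of these powers over the conjugates $\gamma$ of $\sigma$ is therefore invertible on the sum of the images, which is $E\otimes_K\C$. This proves (i).

For any $s_0$, the diagonalizable operator $C(\Theta_\sigma)$ is a linear combination of its powers with exponent at least $s_0$. The coordinate of $(C(\Theta_\sigma)\Theta_\tau)v$ at $g=1$ is $\sigma\tau v-\tau\sigma v$. So (ii) follows from \eqref{noncomm}.
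\end{proof}

We now fix the parameters. Put $n:=\dim_KU_\sigma$ and $\kappa:=1/(2n+3)$. Let $t$ be given by Proposition \ref{expsum} for the dimension $\dim_KE$ and this $\kappa$. Choose $s>bt$ with $Y:=Y_s\ne0$, and put $k:=3s(s+1)$.

\begin{lem}
\label{modm}
For distinct primes $\idq\in\cP_\tau$ and $\idr_1,\dots,\idr_s\in\cP_\sigma$, we have $\xi_{\idm\idq\idr_1\cdots\idr_s}\equiv\tau\sigma^sv\bmod\idm$.
\end{lem}
\begin{proof}
Let $\idn$ be a squarefree product of primes in $\cP_\sigma\cup\cP_\tau$, and let $g_\idn\in G$ be any lift of its Artin symbol for $L\cap K^{ab}$. We claim that $\xi_{\idd\idn}=g_\idn\xi_\idd$ for every proper divisor $\idd$ of $\idm$. Note that $\xi_\idd\in K^{ab}$, by the minimality of $\idm$.

The claim is clear for $\idn=(1)$; otherwise we use induction on $N(\idd\idn)$. Modulo a prime $\idp\mid\idn$, we have $\xi_{\idd\idn}\equiv(g_{\idn/\idp}\xi_\idd)^{N\idp}\equiv g_\idn\xi_\idd$. The same congruence holds modulo $\idd$, by Lemma \ref{first} for $\psi_\idn\xi-g_\idn\xi$. So the claim follows from \eqref{rigid}.

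A second application of Lemma \ref{first} gives $\xi_{\idm\idn}\equiv g_\idn v\bmod\idm$. For $\idn=\idq\idr_1\cdots\idr_s$ we can take $g_\idn=\tau\sigma^s$.
\end{proof}

\subsection{The choice of primes}
\label{s5s2}
Let $Z$ be an integer tending to infinity. Implied constants may depend on everything fixed so far, but not on $Z$. Put $P_j:=\exp(Z^{(s+1)j})$ for $0\le j\le s$. Given sets of primes $\cR_1,\dots,\cR_j$, let $S_j$ be the set of products of $\idm$ with at most one prime from each of them; in particular $S_0=\{\idm\}$.

\begin{lem}
\label{sets}
There are sets $\cR_1,\dots,\cR_s\subseteq\cP_\sigma$, where $\cR_j$ consists of $Z$ primes with norm in $[P_j,2P_j]$, such that for all $\idr,\idr'\in\cR_j$:
\begin{itemize}
\item[(a)] $\partial_\idr\xi$ and $\partial_{\idr'}\xi$ agree on $S_{j-1}$;
\item[(b)] $w_\idr\equiv w_{\idr'}$ and $\rho_\idr\equiv\rho_{\idr'}$ modulo $\idm$ and modulo every prime in $\cR_1\cup\dots\cup\cR_{j-1}$;
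\item[(c)] $\|w_\idr-w_{\idr'}\|\le1/Z$ and $\|\rho_\idr/\rho_{\idr'}-1\|\le1/Z$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $\cR_1,\dots,\cR_{j-1}$ are chosen. Sort the primes $\idr\in\cP_\sigma$ with norm in $[P_j,2P_j]$ by three kinds of data. The first consists of the $(Z+1)^{j-1}$ integers $(\partial_\idr\xi)_\ida$ with $\ida\in S_{j-1}$, each of size $P_{j-1}^{O(1)}$. The second consists of the residues in (b). The third consists of the archimedean positions of the bounded quantities $w_\idr$ and $P_j^{1/d}\rho_\idr$, to precision $Z^{-2}$. The number of classes is at most $\exp(O(Z^s\log P_{j-1}))=P_j^{O(1/Z)}$. So some class contains $Z$ primes.
\end{proof}

From now on, $\idr_j$ and $\idr_j'$ ($1\le j\le s$) are independent and uniformly distributed in $\cR_j$, and
\[
z_j:=w_{\idr_j}-w_{\idr_j'}\in U_\sigma.
\]
The next lemma chooses one more prime, much smaller than those in the $\cR_j$, by averaging as in Gallagher's larger sieve \cite{Gallagher}. It is essential that the exponent of spread does not depend on $s$.

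\begin{lem}
\label{primeq}
There is $\idq\in\cP_\tau$, of norm $q\in[Z^k,2Z^k]$, such that for every $j$ the reduction of $z_j^{(k)}$ modulo $\idq$ is $q^{-1/(2n+2)}$-spread in $\F_q^n$.
\end{lem}
\begin{proof}
Fix $j$. The vector $\zeta:=z_j^{(k)}$ is a signed sum of $4k$ terms $w_\idr$ with independent $\idr\in\cR_j$. Its values are bounded and have denominators of size $P_j^{O(1)}$. By Cramer's rule, any $n$ of its values lie on a hyperplane $\ell(x)=c$, where $\ell\ne0$ has coefficients in $O_K$ of size $P_j^{O(1)}$.

Given such a hyperplane, call $\idr\in\cR_j$ exceptional if $\idr$ divides $\ell(A_\idr)$ or $c$ has a pole at $\idr$. In the first case, by \eqref{frob}, a prime above $\idr$ divides $\ell(\Theta_\sigma)$. This number is non-zero by \eqref{generic}, and has size $P_j^{O(1)}$ and bounded denominator, while $N\idr\ge P_j$. Also $c$ has at most $4k$ poles. So there are $O(1)$ exceptional primes.

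If a non-exceptional $\idr$ occurs exactly once among the $4k$ terms, then $\ell(\zeta)$ has a pole at $\idr$, and so $\ell(\zeta)\ne c$. Only $O(Z^{2k})$ of the $Z^{4k}$ tuples have all their entries exceptional or repeated. Hence $\Pr[\ell(\zeta)=c]=O(Z^{-2k})$.

Let $\zeta_0,\dots,\zeta_n$ be independent copies of $\zeta$, and put $\Delta_j:=\det(\zeta_1-\zeta_0,\dots,\zeta_n-\zeta_0)$. If $\Delta_j=0$, then one copy lies in the affine span of the others. So $\Pr[\Delta_j=0]=O(Z^{-2k})$. A non-zero value of $\Delta_j$ is divisible by $O(\log P_s)=O(Z^{k/3})$ primes. Averaging over the $\gg Z^k/\log Z$ candidates, we find $\idq$ with
\[
\sum_j\Pr[\Delta_j\equiv0\bmod\idq]=O(Z^{-2k/3}\log Z)\le q^{-1/2}.
\]
If $\zeta$ lies in a proper affine subspace of $\F_q^n$ with probability $\theta$, then $\Delta_j\equiv0\bmod\idq$ with probability at least $\theta^{n+1}$. Hence $\theta\le q^{-1/(2n+2)}$.
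\end{proof}

\subsection{Equidistribution along a subtorus}
\label{s5s3}
With $\idq$ as in Lemma \ref{primeq}, consider the bounded random element
\[
\Phi(\idr_1,\dots,\idr_s):=\rho_\idq\rho_{\idr_1}\cdots\rho_{\idr_s}\,\xi_{\idm\idq\idr_1\cdots\idr_s}
\]
of $L_\R:=L\otimes_\Q\R$. Define operators on $L^{I_K}$, and an element $y\in L$, by
\[
\nabla_j:=\rho_{\idr_j}\psi_{\idr_j}-\rho_{\idr_j'}\psi_{\idr_j'},\qquad
D_j:=\partial_{\idr_j}-\partial_{\idr_j'}=\nabla_j-z_j,\qquad
y:=(D_1\cdots D_s\psi_\idq\xi)_\idm.
\]
The element $\Box\Phi:=\rho_\idq(\nabla_1\cdots\nabla_s\psi_\idq\xi)_\idm$ is the alternating sum of $\Phi$ over the $2^s$ ways of choosing $\idr_j$ or $\idr_j'$ for each $j$. The following lemma is the key to the proof.

\begin{lem}
\label{key}
We have
\begin{itemize}
\item[(i)] $\rho_\idq y=\Box\Phi+O(1/Z)$ in $L_\R$;
\item[(ii)] $y\in\idm\idc_\sigma^sO_L$;
\item[(iii)] $y\equiv\bigl(C(z_1)\cdots C(z_s)A_\idq\bigr)v\bmod\idq$.
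\end{itemize}
\end{lem}
\begin{proof}
(i) Expand $(\nabla_1-z_1)\cdots(\nabla_s-z_s)$. Apart from $\Box\Phi$, every term of $\rho_\idq y$ is, up to sign, a non-empty product of operators $z_j$ applied to a bounded element $\rho_\idq(\prod_{j\in J}\nabla_j\,\psi_\idq\xi)_\idm$. By Lemma \ref{sets}(c), these terms are $O(1/Z)$.

(ii) We check this at each prime $\idp$ of $K$. Suppose first that $\idp$ is none of the $\idr_j,\idr_j'$. Locally at $\idp$, the coefficients of each $D_j$ lie in $\idc_\sigma$, so $y$ is divisible by $\idc_\sigma^s$ there. Modulo $\idm$, which is prime to $\idc_\sigma$, Lemmas \ref{sets}(b) and \ref{modm} give $z_j\equiv0$ and
\[
y\equiv\prod_j(\rho_{\idr_j}-\rho_{\idr_j'})\cdot\tau\sigma^sv\equiv0.
\]

Now let $\idp\in\{\idr_i,\idr_i'\}$. Call $\eta\in L^{I_K}$ good if it is $\idp$-integral and $\psi_\idp\eta\equiv A_\idp\eta\bmod\idp$. The vector $\psi_\idq\xi$ is good by \eqref{frob}. For $j>i$, the operator $D_j$ preserves goodness, because $\nabla_j$ does and $z_j\equiv0\bmod\idp$ by Lemma \ref{sets}(b). The operator $D_i$ sends good vectors to $\idp$-integral vectors, since $\partial_\idp$ does and every other $\partial_\idr$ has $\idp$-integral coefficients. For $j<i$, the operator $D_j$ preserves $\idp$-integrality. So $y$ is $\idp$-integral.

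(iii) All the $D_j$ have $\idq$-integral coefficients. Suppose that $\eta\equiv a\xi\bmod\idq$ on $S_j$, for a $\idq$-integral $a\in\End_K(L)$. By Lemma \ref{sets}(a), we have $\nabla_j\xi=z_j\xi$ on $S_{j-1}$. Therefore, on $S_{j-1}$,
\[
D_j\eta\equiv a\nabla_j\xi-z_ja\xi=(C(z_j)a)\xi\mod\idq.
\]
Starting from $\psi_\idq\xi\equiv A_\idq\xi$, apply this for $j=s,\dots,1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonabelian}]
Let $\Gamma:=\idm\idc_\sigma^s\idc_\tau O_L$, a lattice in $L_\R$. Every character of $L_\R/\Gamma$ has the form $\chi(x)=\exp(2\pi i\Tr_{K/\Q}\lambda(x))$, where $\lambda:L\to K$ is $K$-linear and $\lambda(\Gamma)\subseteq\idD^{-1}$. We first show that
\begin{equation}
\label{weyl}
\E\,\chi(\Phi)\to0\quad(Z\to\infty)\qquad\text{for each fixed $\chi$ with }\lambda|_Y\ne0.
\end{equation}

By Lemma \ref{key}(ii), we have $\lambda(y)\in\idc_\tau^{-1}\idD^{-1}$. On this fractional ideal, the map $x\mapsto\exp(2\pi i\Tr_{K/\Q}(\rho_\idq x))$ is reduction modulo $\idq$ followed by a non-trivial character $e$ of $\F_q$. So \eqref{box} and Lemma \ref{key} give
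\[
|\E\,\chi(\Phi)|^{2^s}\le\E\,\chi(\Box\Phi)=\E\,e(\Psi(z_1,\dots,z_s))+o(1),
\]
where $\Psi$ is the reduction modulo $\idq$ of the multilinear form $\lambda\bigl((C(z_1)\cdots C(z_s)A_\idq)v\bigr)$.

The form $\Psi$ is non-zero for large $Z$. Indeed, as $\lambda|_Y\ne0$, there are basis vectors $u_1,\dots,u_s$ of $U_\sigma$ such that $a\mapsto\lambda\bigl((C(u_1)\cdots C(u_s)a)v\bigr)$ is a non-zero linear form on $U_\tau$. Its value at $\Theta_\tau$ is a fixed non-zero number by \eqref{generic}. So its value at $A_\idq$ is prime to $\idq$ for large $q$, by \eqref{frob}.

By \eqref{holder}, it suffices to prove $\E\,e(\Psi(x_1,\dots,x_s))=o(1)$, where the $x_j:=z_j^{(k)}\bmod\idq$ are independent. They are $q^{-1/(2n+2)}$-spread by Lemma \ref{primeq}. Reduce $E$ modulo $\idq$ by means of a fixed basis, and let $\cM$ be the span of the reductions of the products in Lemma \ref{comm}(i). For large $q$ it contains an invertible element.

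Condition on $x_{bt+1},\dots,x_s$. With probability $1-o(1)$, the form $\Psi$ remains non-zero in the other variables. The vector $a:=C(x_{bt+1})\cdots C(x_s)A_\idq$ lies in the reduction of $E$, because $s>bt$. The product $C(x_1)\cdots C(x_{bt})$ splits into $t$ independent blocks of length $b$, each of which is $q^{-\kappa}$-spread in $\cM$ by \S\ref{s2s2}. Proposition \ref{expsum}, applied to these blocks, the vector $a$ and the linear form $a'\mapsto\lambda(a'v)$, now proves \eqref{weyl}.

Next we use $\delta(\xi)<1$. Let $X$ be the largest norm of an ideal $\idm\idq\idr_1\cdots\idr_s$ with $\idr_j\in\cR_j$, and let $\rho:=\rho_\idq\rho_{\idr_1}\cdots\rho_{\idr_s}$ for a choice that attains it. For each embedding $\iota:L\to\C$, put $\beta_\iota:=X^{1/d}|\iota\rho|$. These numbers are bounded, and
\[
\prod_\iota\beta_\iota=\bigl(X|N_{K/\Q}\rho|\bigr)^{[L:K]}=[O_L:\Gamma].
\]
Pass to a sequence of $Z$ along which the $\beta_\iota$ converge, and denote their limits by the same letters. We may also assume that the law of $\Phi$ converges weakly to a probability measure $\nu$ with compact support $\Omega\subseteq L_\R$.

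By Lemma \ref{sets}(c), we have $\Phi=\rho\,\xi_{\idm\idq\idr_1\cdots\idr_s}+o(1)$ uniformly. Hence $|\iota(x-x')|\le\delta(\xi)\beta_\iota$ for all $x,x'\in\Omega$ and all $\iota$. A non-zero element of $\Gamma$ has absolute norm at least $[O_L:\Gamma]$, so it does not lie in $\Omega-\Omega$. The translates of the compact set $\Omega$ by $\Gamma$ are therefore disjoint, with mutual distances bounded below. In particular $\Omega+\Gamma$ contains no line.

On the other hand, by \eqref{weyl}, the Fourier coefficients of the image of $\nu$ in $L_\R/\Gamma$ vanish at all characters that are non-trivial on $Y\otimes_\Q\R$. So this image, and with it the set $\Omega+\Gamma$, is invariant under translation by $Y\otimes_\Q\R$. Since $Y\ne0$, this is a contradiction.
\end{proof}

\subsection{Proof of the main theorem}
\label{s5s4}
Part (I) of Theorem \ref{main} is contained in the following statement.

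\begin{thm}[refined form]
\label{refined}
For $\xi\in W_{O_K}(O_{\bar K})$, the following conditions are equivalent:
\begin{enumerate}
\item $\xi$ is integral over $O_K$;
\item $\delta(\xi)<1$;
\item the orbit $\{\psi_\ida\xi\mid\ida\in I_K\}$ is finite;
\item $\xi$ is automatic;
\item $\xi$ is periodic.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (1) holds exactly when $\xi$ has finitely many different coefficients, which gives $(4)\Rightarrow(1)\Rightarrow(2)$. Propositions \ref{nonabelian} and \ref{abelian} give $(2)\Rightarrow(3)$. For $(3)\Rightarrow(4)$ we use the automaton of \cite{U2}: its states are the elements of the orbit, it starts at $\xi$, the letter $\idp$ acts by $\psi_\idp$, and the state $\eta$ outputs $\eta_{(1)}$. The equivalence of (1) and (5) is \cite[Corollary 2]{U2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(II)]
For an infinite sequence of integers $0\le j_1<j_2<\cdots$, put
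\begin{equation}
\label{example}
\xi_\ida:=\sum_{i\,:\,2^{j_i}O_K\mid\ida}(-1)^i2^{j_i}.
\end{equation}
The difference $\xi_{\idp\ida}-\xi_\ida$ is a sum of terms $\pm2^j$ that divide $\idp\ida$ but not $\ida$. Each of them lies in $\idp^{1+v_\idp(\ida)}$, so $\xi\in W_{O_K}(O_K)$ by Lemma \ref{dwork}.

The coefficients of $\xi$ are partial sums $s_0=0,s_1,s_2,\dots$ of an alternating series whose terms increase in absolute value. So $s_0,\dots,s_i$ lie in the interval with endpoints $s_{i-1}$ and $s_i$, which has length $2^{j_i}$. For $i\ge1$, the sum $s_i$ occurs at an ideal of norm at most $X$ only if $2^{j_i}\le X^{1/d}$. Hence $\diam_\xi(X)\le X^{1/d}$. The vector $\xi$ takes infinitely many values, so it is not automatic. Different sequences $(j_i)$ give different vectors.
\end{proof}

\section{Concluding remarks}
\label{s6}
\subsection{Bounds on individual coefficients}
\label{s6s1}
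The triangle inequality gives $\delta(\xi)\le2\limsup_{N\ida\to\infty}\|\xi_\ida\|/\|\ida\|$. So Theorem \ref{refined} has the following consequence.

\begin{cor}
\label{house}
If $\xi\in W_{O_K}(O_{\bar K})$ satisfies $\limsup_{N\ida\to\infty}\|\xi_\ida\|/\|\ida\|<1/2$, then $\xi$ is integral, automatic and periodic.
\end{cor}

\noindent
For the vector \eqref{example} with $j_i=i-1$, this upper limit is $2/3$. So for every $K$ the best constant in Corollary \ref{house} lies between $1/2$ and $2/3$. Unlike the constant for the diameter, we have not determined it.

For $K=\Q$, the Witt vectors are the coefficient sequences of the series $-tf'/f$ with $f\in1+tO_{\bar\Q}[[t]]$. The integral ones are the $\Z$-linear combinations of the sequences $(\zeta^n)_n$ with $\zeta$ a root of unity \cite[\S3.3]{U3}. We thus obtain an extension of Kronecker's theorem on algebraic integers whose conjugates lie in the unit disc.

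\begin{cor}
Let $f\in1+tO_{\bar\Q}[[t]]$ and $-tf'/f=\sum_{n\ge1}\xi_nt^n$. Suppose that for some $c<1$ and all large $n$, the conjugates of $\xi_1,\dots,\xi_n$ form a set of diameter at most $cn$. Then $f$ is a rational function whose zeros and poles in $\C$ are roots of unity.
\end{cor}

\subsection{A single prime does not suffice}
\label{s6s2}
The proof of Proposition \ref{nonabelian} uses many primes at once. For $p$-typical Witt vectors, that is, for $R=\Z_{(p)}$, there is no such theorem with any positive constant.

Let $p$ be odd and $m\ge1$. Choose an integer $u$ congruent to the $p$-adic number $\exp(p)$ modulo $p^{m+1}$, and an algebraic integer $\alpha$ with $\alpha^{p^m}=u$. For $k\ge2m$,
\[
\alpha^{p^k}=u^{p^{k-m}}\equiv\exp(p^{k-m+1})\equiv1+p^{k-m+1}\mod p^{k+1}.
\]
Put $x_k:=\alpha^{p^k}$ for $k<2m$ and $x_k:=1+p^{k-m+1}$ for $k\ge2m$. The difference between $(x_k)$ and the Teichm\"uller vector $(\alpha^{p^k})$ is a $p$-typical Witt vector by Lemma \ref{dwork}, hence so is $(x_k)$. It is unbounded, and therefore not automatic. Yet the conjugates of $x_0,\dots,x_k$ form a set of diameter $(p^{1-m}+o(1))p^k$, and $p^{1-m}$ is as small as we please.

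\end{document}
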